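\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Stable closed geodesics on Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Closed geodesics, Calabi--Yau manifolds, hyperk\"ahler manifolds}
\subjclass[2020]{53C22, 58E10, 53C25, 53C26}

\begin{document}

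\begin{abstract}
Gao and Douglas conjectured that a compact Calabi--Yau manifold of real dimension $n$ has about $L^n$ locally minimizing closed geodesics of length at most $L$. We prove that on every compact Ricci-flat manifold with finite fundamental group, only finitely many families of them are protected by an energy barrier of any given height. This follows from a Myers-type theorem for families of loops.

We also disprove the conjecture as stated, with no barrier imposed, for an open set of metrics on a simply connected Calabi--Yau threefold. Finally, we show that a compact hyperk\"ahler manifold can have a locally minimizing closed geodesic only if it contains a flat trianalytic torus, and we find such geodesics on Fano varieties of lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

On a closed manifold of positive Ricci curvature, the argument of Myers shows that the index of a closed geodesic grows linearly with its length. On a flat $n$-torus every closed geodesic is minimizing, and the number of families of length at most $L$ grows like $L^n$. Simply connected Ricci-flat manifolds lie between these cases. Since their metrics are not explicit, it is hard to tell which case they resemble.

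Call a closed geodesic \emph{stable} if it is a local minimum of length. From modular invariance of the non-linear sigma model, Gao and Douglas \cite{GD} predicted that Calabi--Yau manifolds resemble tori. For a compact Calabi--Yau manifold of real dimension $n$, such as a quintic threefold, they conjectured:
\begin{itemize}
\item[(A)] there is a stable closed geodesic;
\item[(B)] the number of stable closed geodesics of length at most $L$ grows like $L^n$.
\end{itemize}
As in \cite{Lye}, a connected family counts as one geodesic. Lye asks there whether the analogue of (B) for geodesics of index zero holds on all compact Ricci-flat manifolds.

Earlier work concerns real dimension four. Bourguignon and Yau \cite{BY} proved that the curvature of a hyperk\"ahler $4$-manifold vanishes along any closed geodesic of index zero. Bourguignon \cite{Bo} showed that a stable one forces the metric to be flat; see the account in \cite{Lye}. Lye \cite{Lye} studied Kummer surfaces near the orbifold limit. Oliveira \cite{Ol} located closed geodesics on collapsing K3 surfaces, and computed their index, in terms of the equilibria of an electrostatic potential. None of these results applies to a Calabi--Yau threefold.

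\subsection{Summary}

In the Gibbons--Hawking metrics used in \cite{Ol}, circle fibers are unstable because the potential is harmonic. We look for maximum principles of this kind on the loop space itself, where they require neither a symmetry nor an approximation to the metric.

We find two. The first holds for every Ricci-flat metric. It shows that the low-dimensional Morse theory of the energy is that of a positively curved manifold, up to an arbitrarily small error. The second holds for hyperk\"ahler metrics and has no error.

\subsection{Main result}

Let $\Lambda$ be the space of loops $\gamma:\R/\Z\to X$, let $E(\gamma)=\int_0^1|\dot\gamma|^2$, and let $\Lambda^b=\{E\le b\}$. A closed geodesic of length $L$ has energy $L^2$. We call it \emph{$\delta$-stable} if it cannot be deformed to a loop of smaller energy through loops of energy less than $L^2+\delta$. On a flat torus, every closed geodesic is $\delta$-stable for every $\delta$. The term ``depth'' is used for the corresponding barrier in length in \cite{NR}.

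\begin{theorem}\label{thm:main}
Let $X$ be a compact Ricci-flat manifold with finite fundamental group. For every $\delta>0$ and $k\ge0$ there is $a>0$ with the following property. If $b\ge a$, then every map from a finite complex of dimension at most $k$ to $\Lambda^b$ is homotopic, inside $\Lambda^{b+\delta}$, to a map into $\Lambda^a$. In particular:
\begin{enumerate}
\item For every $\delta>0$ there are only finitely many families of $\delta$-stable closed geodesics.
\item If $X$ is simply connected, every closed curve of length at most $L$ contracts to a point through curves of length at most $L+o(1/L)$, uniformly as $L\to\infty$.
\item For large $b$ and $j\le k$, the image of $H_j(\Lambda^b)\to H_j(\Lambda^{b+\delta})$ maps isomorphically onto $H_j(\Lambda)$.
\end{enumerate}
The same holds for real-analytic metrics with $\Ric\ge0$ and finite fundamental group.
\end{theorem}

Thus (B) fails on every simply connected Calabi--Yau manifold, for every Ricci-flat metric, as soon as stability is required to come with an energy barrier, however small.

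The proof has two steps. A long geodesic of small index must stay near the \emph{flat geodesics}, those with $R(\cdot,\dot\gamma)\dot\gamma\equiv0$. This goes back to Green's work on metrics without conjugate points \cite{Gr}. Flat geodesics can exist, so we add to the energy a uniformly small term that makes them unstable. Such a term exists because the holonomy group moves every vector out of the set of flat directions.

\subsection{Other results}

Theorem \ref{thm:main} does not count minima of arbitrarily small depth. The next two results do. The first disproves (B) as stated, in real dimension six.

\begin{theorem}\label{thm:threefold}
Let $X$ be the crepant resolution of $T^6/\Z_3$, a simply connected Calabi--Yau threefold with holonomy $SU(3)$. For a non-empty open set of K\"ahler classes, the Ricci-flat metric has constants $c,C>0$ such that every closed geodesic satisfies
$$\operatorname{index}(\gamma)\ge c\,\operatorname{length}(\gamma)-C.$$
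In particular, there are only finitely many families of stable closed geodesics, and only finitely many of any given index.
\end{theorem}

The second disproves (A), with irreducible holonomy, in every real dimension divisible by four.

\begin{theorem}\label{thm:hk}
Let $X$ be a compact hyperk\"ahler manifold with a stable closed geodesic $\gamma$. Then $\gamma$ lies on an immersed flat, totally geodesic, quaternionic $4$-plane. Moreover, $X$ contains an immersed flat torus of positive dimension which is totally geodesic and holomorphic for $I$, $J$ and $K$.

Consequently, on a very general deformation of a Hilbert scheme of points of a K3 surface, or of either of O'Grady's manifolds, no Ricci-flat K\"ahler metric has a stable closed geodesic.
\end{theorem}

The alternative allowed by this theorem does occur. In the following example the lengths and indices are exact, although the metric is unknown.

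\begin{theorem}\label{thm:fano}
Let $E_1=\{f=0\}$ and $E_2=\{h=0\}$ be smooth plane cubics. Let $X$ be the variety of lines on the cubic fourfold $f(x_0,x_1,x_2)+h(y_0,y_1,y_2)=0$, with the Ricci-flat metric in the Pl\"ucker class. Then $X$ contains the flat product $E_1\times E_2$ as a totally geodesic submanifold, with both factors of area $3$.

A closed geodesic of this torus with length $L$ and normal holonomy angle $\theta$ has index in $X$ equal to
$$2\,\#\{m\in\Z:\ |\theta+2\pi m|<\sqrt\pi\,L\}.$$
Every angle occurs among its translates. If $L<\sqrt\pi$, the translates with $\theta=\pi$ are stable in $X$.
\end{theorem}

For example, if $E_1$ has a square lattice, then $X$ has stable closed geodesics of length $\sqrt3$.

We do not decide whether (A) fails for some metric with holonomy $SU(3)$. Nor do we decide whether $\delta$ can always be omitted from Theorem \ref{thm:main}(1).

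\subsection{Organization}

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:flat} constructs the perturbation of the energy, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Sections \ref{sec:kummer}, \ref{sec:hk} and \ref{sec:example} prove Theorems \ref{thm:threefold}, \ref{thm:hk} and \ref{thm:fano} respectively. The appendix contains a gluing estimate.

\section{Preliminaries}\label{sec:prelim}

\subsection{Energy and index}

Manifolds are connected, $n=\dim X>0$, and loops are of class $W^{1,2}$. Closed geodesics are non-constant but may be iterated. For a vector field $V$ along a piecewise geodesic $c$, set
$$Q(V)=\int|\nabla_tV|^2-\langle R(V,\dot c)\dot c,V\rangle\,dt .$$
The second derivative at $s=0$ of the energy of $\exp_c(sV)$ is $2Q(V)$. On a segment shorter than the injectivity radius, the Jacobi field is the unique minimizer of $Q$ with given boundary values. This is the \emph{index lemma}.

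Given $b$, for large $M$ one can deform $\Lambda^b$ into the finite-dimensional manifold $\Lambda_M$ of broken geodesics with vertices at the times $i/M$. The deformation fixes the vertices and does not increase energy \cite[\S16]{Mi}.

\subsection{Notions of stability}\label{ss:stability}

A $\delta$-stable geodesic is stable, and a stable geodesic has index zero. A \emph{family} is a connected component of the set of closed geodesics with the property under discussion.

Ricci-flat metrics are real-analytic \cite[Chapter 5]{Be}. For an analytic metric and a fixed $L$, the closed geodesics of length at most $L$ which are stable, or $\delta$-stable, or of index at most $k$, form finitely many families. Indeed, these conditions can be tested in a single $\Lambda_M$, where they define relatively compact subanalytic sets \cite{BM}.

\section{Flat geodesics}\label{sec:flat}

In this section and the next, $X$ is compact and analytic, $\Ric\ge0$, and $\pi_1(X)$ is finite.

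\subsection{Moving a short segment}

Fix $\tau>0$ with $4\tau$ smaller than the injectivity radius, and let
$$\cA=\{v\in TX:\ \tau\le|v|\le3\tau\}.$$
For $v\in\cA$ put $c_v(t)=\exp(tv)$, $0\le t\le1$. We regard $\cA$ as a subset of $X\times X$ through $v\mapsto(c_v(0),c_v(1))$.

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $c_v$. Let $J_a$ be the Jacobi field with the same boundary values as $e_a$, and let $\hat e_a=(e_a(0),e_a(1))$. For $\psi\in C^\infty(X\times X)$ define
$$\rho(v)=-\sum_aQ(J_a),\qquad \cL\psi(v)=\sum_a\Hess\psi(\hat e_a,\hat e_a).$$
Both are continuous and independent of the frame. The operator $\cL$ is that of the parallel coupling of Brownian motions, cf.\ \cite{Ke}.

By the index lemma,
$$\rho(v)\ge-\sum_aQ(e_a)=\int_0^1\Ric(\dot c_v,\dot c_v)\,dt\ge0 .$$
If $\rho(v)=0$, then $J_a=e_a$ for all $a$. So $R(\cdot,\dot c_v)\dot c_v=0$, and by analyticity the whole geodesic through $v$ is flat. We write $Z=\{v\in\cA:\rho(v)=0\}$. For $v\in Z$, the vector $\hat e_a$ corresponds to the horizontal lift of $e_a(0)$ to $TX$, because $\nabla_tJ_a=0$.

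\subsection{A small function with large Laplacian}

Let $T_i(v)$ denote the tensor $(\nabla^iR)(\cdot,v)v$, with all $i$ derivative slots left free. The derivative of $T_i$ along the horizontal lift of $e$ is $T_{i+1}$ with $e$ inserted in its first slot.

\begin{lemma}\label{lem:holonomy}
If $v\ne0$, then $T_i(v)\ne0$ for some $i$.
\end{lemma}

\begin{proof}
Suppose all $T_i(v)$ vanish. By analyticity they vanish along the horizontal lift of any geodesic, hence of any broken geodesic. Therefore $R(\cdot,w)w=0$ for every parallel translate $w$ of $v$.

The universal cover of $X$ is compact, so it is a product of irreducible non-flat factors. Choose a factor in which $v$ has a non-zero component. If this factor is symmetric, it has positive Ricci curvature, which is a contradiction. Otherwise its holonomy group is transitive on spheres, by the Berger--Simons theorem \cite{Si}. Then all its sectional curvatures vanish, again a contradiction.
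\end{proof}

\begin{proposition}\label{prop:psi}
For all $C,\epsilon>0$ there is $\psi\in C^\infty(X\times X)$ with $|\psi|\le\epsilon$ everywhere and $\cL\psi<-C$ on $Z$.
\end{proposition}

\begin{proof}
It suffices to construct $\psi$ near $\cA$ and cut off. Let
$$f_j=\sum_{i\le j}|T_i|^2,\qquad Z_j=Z\cap\{f_j=0\}.$$
The compact sets $Z=Z_0\supset Z_1\supset\cdots$ have empty intersection by Lemma \ref{lem:holonomy}. So $Z_l=\emptyset$ for some $l\ge1$.

On $Z_j$ we have $df_j=0$, so the Hessian of $f_j$ does not depend on a connection. We may compute it along horizontal curves, which gives
\begin{equation}\label{eq:Lf}
\cL f_j=2|T_{j+1}|^2\quad\text{on }Z_j .
\end{equation}

We construct $\psi_j$ with $\cL\psi_j<-C$ on $Z_j$ by descending induction, starting from $\psi_l=0$. Given $\psi_{j+1}$, put
$$\psi_j=\psi_{j+1}-A\kappa\tanh(f_j/\kappa).$$
By \eqref{eq:Lf}, for every $\kappa>0$ we have $\cL\psi_j=\cL\psi_{j+1}-2A|T_{j+1}|^2$ on $Z_j$. The compact set $\{v\in Z_j:\cL\psi_{j+1}\ge-C\}$ misses $Z_{j+1}$, so $|T_{j+1}|$ has a positive lower bound on it. Hence $\cL\psi_j<-C$ on $Z_j$ once $A$ is large. We then choose $\kappa$ with $A\kappa\le\epsilon/l$. The function $\psi_0$ has the required properties.
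\end{proof}

\section{Geodesics on Ricci-flat manifolds}\label{sec:main}

\subsection{The perturbed energy}

Let $m\ge1$ and $N\ge4m$ be integers, and put $t_j=(j-\frac12)/m$ for $j=1,\dots,m$. For $\psi\in C^\infty(X\times X)$ define
$$E_\psi(\gamma)=E(\gamma)+\sum_{j=1}^m\psi\big(\gamma(t_j),\gamma(t_j+1/N)\big).$$
A critical point of $E_\psi$ is a piecewise geodesic with at most $2m$ breaks. At each break the velocity jumps by at most $\sup|d\psi|$. Its speed is therefore $\sqrt{E(\gamma)}+O(1)$, with a constant depending only on $m$ and $\psi$.

\begin{proposition}\label{prop:index}
Suppose that
\begin{equation}\label{eq:negative}
12nm-2N\rho+\cL\psi<0\quad\text{on }\cA .
\end{equation}
Then every critical point of $E_\psi$ whose speed lies in $[N\tau,3N\tau]$ has index at least $m$.
\end{proposition}

\begin{proof}
Consider the arc $[\frac{j-1}m,\frac jm]$. On the window $[t_j,t_j+\frac1N]$ inside it, $\gamma$ is a reparametrization of $c_{v_j}$ for some $v_j\in\cA$. Choose a parallel orthonormal frame $e_a$ along the arc.

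Let $V_a$ be the Jacobi field $J_a$ on the window. On the two remaining pieces of the arc let $V_a=\chi e_a$, where $\chi$ decreases linearly from $1$ to $0$ towards the ends. Extend $V_a$ by zero. The two pieces have parameter length at least $\frac1{2m}$ and $\frac1{4m}$, so $\int\dot\chi^2\le6m$. Using $\Ric\ge0$ on these pieces, we get
$$\sum_a\frac{d^2}{ds^2}\Big|_{s=0}E_\psi(\exp_\gamma sV_a)\le12nm-2N\rho(v_j)+\cL\psi(v_j)<0 .$$
So each of the $m$ arcs supports a negative direction. Fields supported on different arcs are orthogonal for the Hessian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $\delta\le1$. Put $m=k+1$. By Proposition \ref{prop:psi}, choose $\psi$ with $|\psi|\le\delta/(4m)$ and $\cL\psi<-12nm$ on $Z$. Since $\cA$ is compact and $\rho>0$ off $Z$, inequality \eqref{eq:negative} holds for all large $N$.

Given a large $b$, take $N=\lfloor\sqrt b/(2\tau)\rfloor$. A critical point with $E_\psi\in[\frac b2-1,b+1]$ has speed between $(\sqrt2-o(1))N\tau$ and $(2+o(1))N\tau$. So there is $a\ge6$ such that, for $b\ge a$, all these critical points have index greater than $k$.

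Let $M$ be a large multiple of $2mN$, so that the ends of the windows are vertices of $\Lambda_M$. The critical points of $E_\psi$ on $\Lambda_M$ are critical on $\Lambda$. Their index on $\Lambda_M$ is also greater than $k$, because replacing a loop by the broken geodesic through its vertices does not increase $E_\psi$.

Approximate $E_\psi$ on the compact set $\Lambda_M\cap\{E_\psi\le b+1\}$ by a Morse function $G$. If the approximation is close in $C^2$, then $|G-E_\psi|<\delta/8$, and all critical points of $G$ with values in $[\frac b2,b+\frac\delta2]$ have index greater than $k$. We may also take the two endpoints to be regular values. Up to homotopy, $\{G\le b+\frac\delta2\}$ is then obtained from $\{G\le\frac b2\}$ by attaching cells of dimension greater than $k$.

A map from a $k$-complex to $\Lambda^b$ can first be deformed into $\Lambda_M\cap\Lambda^b$. As $|E_\psi-E|\le\delta/4$, this set lies in $\{G\le b+\frac\delta2\}\subset\Lambda^{b+\delta}$. By cellular approximation the map can be pushed further into $\{G\le\frac b2\}\subset\Lambda^{2b/3}$.

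We repeat this with $\frac23b$ in place of $b$, and so on, until the level is below $a$. Every step takes place in $\Lambda^{b+\delta}$. This proves the first assertion.

For (1), apply it with $k=0$ and $\delta/2$. Then $\delta$-stable geodesics have energy at most $a$, and Section \ref{ss:stability} applies.

For (2) and (3), note that $\Lambda^a$ deforms, inside itself, into a compact subset of $\Lambda_M$. So the image of $H_j(\Lambda^a)$ in $H_j(\Lambda^{a+1})$ is finitely generated. Hence there is $a'$ such that, for $j\le k$, every class in $H_j(\Lambda^a)$ that vanishes in $\Lambda$ already vanishes in $\Lambda^{a'}$. With the first assertion, this gives (3) for $b\ge a'$.

If $X$ is simply connected, the case $j=0$ shows that for large $b$ every loop in $\Lambda^b$ contracts within $\Lambda^{b+\delta}$. Since $\sqrt{L^2+\delta}\le L+\delta/(2L)$, this gives (2). \qed

\section{Geodesics on a Kummer threefold}\label{sec:kummer}

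If $X$ has no flat geodesic, then $\rho\ge\rho_0>0$ on $\cA$. For a long closed geodesic of length $L$, apply Proposition \ref{prop:index} with $\psi=0$ and $N=\lfloor L/\tau\rfloor$. Its index is at least $m$ whenever $4m\le N$ and $6nm<N\rho_0$. So the index grows linearly with $L$.

The condition $\rho>0$ is open, and the Ricci-flat metric depends continuously on its K\"ahler class. To prove Theorem \ref{thm:threefold} it is therefore enough to find one Ricci-flat K\"ahler metric on $X$ with no flat geodesic.

\subsection{The metrics}

Let $\mu=e^{2\pi i/3}$, acting by scalar multiplication on $T=\C^3/\Z[\mu]^3$. Its $27$ fixed points form the image of the lattice $\Gamma=(1-\mu)^{-1}\Z[\mu]^3$. The threefold $X$ is the blow-up of $T/\Z_3$ at these points. Let $r$ be the flat distance to them, pulled back to $X$, and let $\omega_0=\ddb|z|^2$.

The local model is Calabi's metric \cite{Ca} on $\mathcal O_{\mathbb P^2}(-3)$. It has potential $\Psi(|z|^2)$, where
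$$\Psi'(s)=(1+s^{-3})^{1/3},\qquad\Psi(s)=s-\tfrac16s^{-2}+O(s^{-5}).$$
Let $G$ be the $\Gamma$-periodic function on $\C^3\setminus\Gamma$ with constant Laplacian such that $G+\frac16|z|^{-4}$ extends smoothly over $0$ and vanishes there. This is the potential of a lattice of equal charges in a neutralizing background. The following is proved in the appendix.

\begin{lemma}\label{lem:glue}
For small $\epsilon$ there are Ricci-flat K\"ahler forms $\omega_\epsilon$ on $X$ with these properties.
\begin{itemize}
\item[(a)] $\epsilon^{-6}(\omega_\epsilon-\omega_0)\to\ddb G$ smoothly on compact subsets of $\{r>0\}$.
\item[(b)] $|\nabla^k(\omega_\epsilon-\omega_0)|\le C_k(\epsilon/r)^4r^{-k}$ for $r\ge\epsilon$.
\item[(c)] For each $A$, on each component of $\{r\le A\epsilon\}$ the form $\epsilon^{-2}\omega_\epsilon$ converges smoothly to Calabi's metric, after rescaling coordinates.
\end{itemize}
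\end{lemma}

\subsection{Flat geodesics in the building blocks}

\begin{lemma}\label{lem:calabi}
Calabi's metric has no bounded complete flat geodesic.
\end{lemma}

\begin{proof}
Off the zero section the metric is $dt^2+A^2g_{FS}+B^2\vartheta^2$, where $\vartheta$ is the connection form of the Hopf fibration. Up to constant factors, with $s=|z|^2$,
$$A^2=(1+s^3)^{1/3},\qquad B^2=s^3(1+s^3)^{-2/3}.$$
Both have positive derivative for $s>0$, so the level sets of $t$ are strictly convex.

Suppose there is a bounded flat geodesic. A limit of its time translates is a flat geodesic on which $t$ attains its maximum. By convexity, this geodesic lies in the zero section. But the zero section is a totally geodesic Fubini--Study $\mathbb P^2$, whose holomorphic sectional curvature is positive.
\end{proof}

\begin{lemma}\label{lem:pole}
For any unit vector $v\in\C^3$, the function $\partial_v^2\bar\partial_v^2G$ does not vanish identically on any segment parallel to $v$.
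\end{lemma}

\begin{proof}
Choose unitary coordinates with $v=(1,0,0)$. With $s=|y|^2$,
$$P(y):=\partial_1^2\bar\partial_1^2|y|^{-4}=120|y_1|^4s^{-6}-96|y_1|^2s^{-5}+12s^{-4}.$$
The series $\sum_{\lambda\in\Gamma}P(z-\lambda)$ converges absolutely. It differs from $-6\partial_1^2\bar\partial_1^2G$ by a smooth periodic harmonic function, that is, by a constant.

Restrict the series to a line $z=x+tv$. For $y=x+tv-\lambda$ we have
$$s=(t-t_\lambda)^2+b_\lambda^2,\qquad|y_1|^2=s-d_\lambda^2 .$$
Here $b_\lambda$ is the distance from $\lambda$ to $x+\R v$, and $d_\lambda\le b_\lambda$ is its distance to $x+\C v$. Since $t_\lambda^2+b_\lambda^2=|x-\lambda|^2$, the series extends to a meromorphic function of $t\in\C$.

Choose $\lambda_0$ with $d_{\lambda_0}>0$, and put $t_0=t_{\lambda_0}+ib_{\lambda_0}$. Finitely many terms are singular at $t_0$, and they all have $b_\lambda=b_{\lambda_0}$. The coefficient of $(t-t_0)^{-6}$ is
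$$120\,(2ib_{\lambda_0})^{-6}\sum d_\lambda^4\ne0,$$
where the sum is over these terms. So the function has a pole, and it is not constant on any real interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threefold}}

Suppose that $\omega_\epsilon$ has a unit speed flat geodesic $\gamma_\epsilon$ for a sequence $\epsilon\to0$. Replacing $\gamma_\epsilon$ by a limit of its time translates, we may assume that $r$ attains its maximum $r_\epsilon$ at time $0$.

By Lemma \ref{lem:glue}(b) there are $A,r_0>0$, independent of $\epsilon$, such that $r^2$ is strictly convex on $\{A\epsilon\le r\le r_0\}$. So, along a subsequence, either $r_\epsilon<A\epsilon$ or $r_\epsilon>r_0$.

In the first case, (c) produces a bounded complete flat geodesic of Calabi's metric. This contradicts Lemma \ref{lem:calabi}.

In the second case, a subsequence of the $\gamma_\epsilon$ converges near time $0$ to a straight segment with some direction $v$. By (a), the holomorphic sectional curvature in the direction $\dot\gamma_\epsilon$, divided by $\epsilon^6$, converges to a non-zero multiple of $\partial_v^2\bar\partial_v^2G$. That curvature is zero, which contradicts Lemma \ref{lem:pole}.

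So $\omega_\epsilon$ has no flat geodesic for small $\epsilon$. This gives the index bound, and the finiteness statements follow from Section \ref{ss:stability}. \qed

\section{Geodesics on hyperk\"ahler manifolds}\label{sec:hk}

Let $X$ be compact and hyperk\"ahler, so that $\HH$ acts on $TX$. Sums over $p$ run over $\{1,i,j,k\}$. The operator $R(a,b)$ is $\HH$-linear, and $R(qa,qb)=|q|^2R(a,b)$. Moreover,
\begin{equation}\label{eq:trace}
\sum_pR(pa,\xi)pa=0 .
\end{equation}
Indeed, the Bianchi identity gives $R(a,\xi)a+R(Ia,\xi)Ia=-IR(a,Ia)\xi$, and replacing $a$ by $Ja$ changes the sign of the right side.

We also use the following fact:
\begin{equation}\label{eq:bilinear}
\text{a symmetric bilinear map which is $\HH$-linear in one variable is zero.}
\end{equation}
This holds because $ijB(a,b)=B(ia,jb)=jiB(a,b)$. In particular, quaternionic submanifolds are totally geodesic, and so are maps $\HH\to X$ with $\HH$-linear differential.

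For $q\in\HH$, let $H_q$ be the vector field on $TX$ whose value at $v$ is the horizontal lift of $qv$. Let $\varphi_q$ be its time-one flow, and let $\pi:TX\to X$ be the projection. For $L>0$ define
$$\cC=\{w\in TX:\ |w|=L,\ \ \varphi_1w=w,\ \ \varphi_q\varphi_{q'}w=\varphi_{q+q'}w\ \text{ for all }q,q'\in\HH\}.$$
This set is compact, and the additive group $\HH$ acts on it.

For $w\in\cC$ put $V(q)=\varphi_qw$ and $F_w=\pi\circ V$. Then $V$ is parallel along $F_w$, and $dF_w(q)=qV$. Up to scale, $F_w$ is therefore a totally geodesic quaternionic immersion of flat $\HH$. Its restriction to the real axis is a closed geodesic of period $1$.

\subsection{A maximum principle}

We use the following case of Bony's maximum principle \cite[Proposition 4]{BS}. Let $u\ge0$ be smooth, and let $X_p$ be smooth vector fields with $\sum_p\Hess u(X_p,X_p)\le C|du|$. Then the flow of any linear combination of the $X_p$ preserves $\{u=0\}$. The vector fields we use are discrete versions of those in \cite{BY}.

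\begin{proposition}\label{prop:bony}
If $\gamma$ is a stable closed geodesic of length $L$, then $\dot\gamma(0)\in\cC$.
\end{proposition}

\begin{proof}
Work in a small neighborhood of $\gamma$ in $\Lambda_M\subset X^M$, on which $u=E-L^2\ge0$. Let $v_l^-$ and $v_l^+$ be the incoming and outgoing velocities of a broken geodesic $c$ at its $l$-th vertex. The gradient of $u$ has components $2(v_l^--v_l^+)$. Put $X_q=(qv_l^+)_l$.

On the $l$-th edge, let $Y$ be the field which is affine in a parallel frame and has boundary values $v_l^+$ and $v_{l+1}^+$. The index lemma gives $\Hess u(X_p,X_p)\le2Q(pY)$. By \eqref{eq:trace} the curvature terms cancel in the sum over $p$, so
$$\sum_p\Hess u(X_p,X_p)\le2\sum_pQ(pY)=8M\sum_l|v_l^+-v_l^-|^2=2M|du|^2 .$$
Hence the flows of the $X_q$ preserve $\{u=0\}$.

A point $c$ of this set is a local minimum. So it is a closed geodesic, $Y=\dot c$, and $\Hess u\ge0$ at $c$. Equality must then hold in the index lemma, which means that every $q\dot c$ is a Jacobi field.

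This has two consequences. First, an integral curve of $X_q$ in $\{u=0\}$ is a family of closed geodesics $c_s$ with variation field $q\dot c_s$. So $\nabla_s\dot c_s=0$, and $\dot c_s(0)$ follows the flow of $H_q$. The set $\mathcal N$ of initial velocities of the geodesics in $\{u=0\}$ is thus locally invariant under all the $H_q$.

Second, $R(v,qv)v=0$ for $v\in\mathcal N$ and all $q$. Hence $R(qv,q'v)v=0$ for all $q,q'$. The bracket $[H_q,H_{q'}]$ is the vertical lift of $-R(qv,q'v)v$, so it vanishes on $\mathcal N$.

It follows that $d\varphi_{sq}(H_{q'})=H_{q'}$ along $\mathcal N$ for small $s$. For $w=\dot\gamma(0)$ and small $q,q'$, the curve $s\mapsto\varphi_{sq}\varphi_{sq'}w$ is then an integral curve of $H_{q+q'}$. So $\varphi_q\varphi_{q'}w=\varphi_{q+q'}w$ for small $q,q'$, and by analyticity for all $q,q'$.
\end{proof}

\subsection{Deformations of recurrent planes}

A \emph{minimal set} is a non-empty compact invariant subset of $\cC$ in which every orbit is dense. Every non-empty $\cC$ contains one.

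\begin{lemma}\label{lem:horizontal}
Let $w$ lie in a minimal set $\mathcal K$. Suppose that $\zeta\in T_wTX$ satisfies $d\varphi_1\zeta=\zeta$ and $d\varphi_qd\varphi_{q'}\zeta=d\varphi_{q+q'}\zeta$ for all $q,q'$. Then $\zeta$ is horizontal.
\end{lemma}

\begin{proof}
Let $\xi(q)$ and $\eta(q)$ be the horizontal and vertical parts of $d\varphi_q\zeta$. They are sections of $F_w^*TX$, periodic under $q\mapsto q+1$. Linearizing the flow of $H_p$ gives
\begin{equation}\label{eq:linear}
\nabla_p\xi=p\eta,\qquad\nabla_p\eta=R(pV,\xi)V .
\end{equation}

Let $\cP\subset F_w^*TX$ be the subbundle spanned by the parallel sections over $\HH$. It is parallel and quaternionic. Its rank is an invariant, upper semicontinuous function of $w$. So the rank is constant on $\mathcal K$, and $\cP$ depends continuously on $w\in\mathcal K$.

If $e\in\cP$ and $a,b\in\HH V$, then $R(a,b)e=0$. By the Bianchi identity $R(a,e)b$ is symmetric in $a$ and $b$, so it vanishes by \eqref{eq:bilinear}. Thus the operator $R(pV,\cdot)V$ annihilates $\cP$ and takes values in $\cP^\perp$. The $\cP^\perp$-component of a periodic solution of \eqref{eq:linear} is therefore again a periodic solution.

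We claim that this component is zero. Let $\Sigma$ be the set of pairs consisting of a point of $\mathcal K$ and a line of periodic $\cP^\perp$-valued solutions along its plane. This is a compact space on which $\HH$ acts by translation. If it is non-empty, it carries an invariant probability measure.

For a non-zero solution, write $\|\cdot\|$ for the $L^2$ norm on the segment $q+[0,1]$, and put $U(q)=\|\xi\|^2>0$. By \eqref{eq:linear} and \eqref{eq:trace}, $\sum_p\nabla_p\nabla_p\xi=0$. The four fields $p\eta$ are orthogonal, so
$$\Delta U=8\|\eta\|^2,\qquad|dU|^2\le4\|\eta\|^2U,\qquad\Delta\log U\ge4\|\eta\|^2/U .$$
The first and second derivatives of $\log U$ at $q=0$ are continuous functions on $\Sigma$. By invariance of the measure, $\Delta\log U$ has integral zero. Hence $\eta\equiv0$ on the support of the measure. There $\xi$ is a non-zero parallel section of $\cP^\perp$, which is absurd. This proves the claim.

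So our original $\xi$ and $\eta$ take values in $\cP$, and \eqref{eq:linear} gives $\nabla\eta=0$. Along the real axis, $\xi$ is affine in a parallel frame and has periodic norm. Hence $\eta=0$.
\end{proof}

\subsection{Closing up}

\begin{proposition}\label{prop:torus}
If $\cC\ne\emptyset$, then $X$ contains an immersed flat, totally geodesic, quaternionic torus of positive dimension.
\end{proposition}

\begin{proof}
\emph{Step 1: a horizontal submanifold of finite volume.}
Let $\cM$ be the union of all minimal sets. Let $\cJ$ be the ideal of real-analytic functions on $TX$ that vanish on $\cM$, and let $B$ be its zero set. Using an analytic embedding of $TX$ in Euclidean space, the equations defining $\cC$ can be written as elements of $\cJ$. So $B$ is a compact invariant subset of $\cC$. By Lemma \ref{lem:horizontal}, at points of $\cM$ every vector annihilated by $d\cJ$ is horizontal.

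Let $S\subset B$ be the invariant set on which $d\cJ$ attains its maximal rank $c$. Given $w\in S$, choose $f_1,\dots,f_c\in\cJ$ such that $\alpha=df_1\wedge\dots\wedge df_c$ is non-zero at $w$. We give $TX$ the Sasaki metric.

For an analytic vector field $W$, let $W'$ be $|\alpha|^2$ times the orthogonal projection of $W$ onto $\bigcap\ker df_i$. This field is analytic, and $W'\cJ\subset\cJ$ by maximality of $c$. Near $w$ the fields $W'$ span the tangent spaces of the manifold $\{f_1=\dots=f_c=0\}$. So every element of $\cJ$ vanishes to infinite order on this manifold at $w$, and hence vanishes on it near $w$. Thus $S$ is an analytic submanifold, open in $B$.

Regard the vertical projection $\mathrm{vert}$ as a vector-valued $1$-form. The analytic function $|\alpha\wedge\mathrm{vert}|^2$ vanishes on $\cM$, so it vanishes at $w$. Hence $S$ is horizontal, and $\pi|_S$ is an isometric immersion.

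The sets $B$ and $B\setminus S$ are locally defined by finitely many analytic functions \cite{Fr}. So $S$ is relatively compact and semianalytic, and it has finite volume.

\emph{Step 2: a torus action.}
For vectors tangent to $S$ we have $\eta\equiv0$ in \eqref{eq:linear}, so $\xi$ is parallel. Hence $\HH$ acts isometrically on each component $S_0$ of $S$. The isometry group of $S_0$ acts properly and preserves a finite volume, so it is compact.

The closure of the image of $\HH$ in this group is a torus $\TT$, acting analytically. Write $\lambda:\HH\to\operatorname{Lie}\TT$ for the induced linear map. Note that $\exp\lambda(1)$ is the identity.

\emph{Step 3: $S_0$ is quaternionic.}
We adapt the use of Wirtinger's inequality in \cite{V2}. Let $w_s$ be an analytic curve in $S_0$, and define $\Phi_s:\TT\to X$ by $\Phi_s(\theta)=\pi(\theta w_s)$. Since $\TT$ is compact, this extends to a family $\Phi_z$, for $z$ in a small disc, which is holomorphic in $z$ with respect to $I$. Put $A_z=d\Phi_z\circ\lambda$. For real $z$, this map is $\HH$-linear.

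The identity $A_z(iq)=IA_z(q)$ is holomorphic in $z$, so it holds on the whole disc. For $u\in\{i,j\}$, with K\"ahler form $\omega_u$, put
$$D_u(z)=\int_\TT\sum_p|A_z(up)-uA_z(p)|^2
=2\int_\TT|A_z|^2-2\sum_p\int_\TT\Phi_z^*\omega_u\big(\lambda(p),\lambda(up)\big).$$
The last term depends only on the cohomology class of $\Phi_z^*\omega_u$, so it is independent of $z$. As $D_i\equiv0$, the integral $\int|A_z|^2$ is constant. Hence $D_j(z)=D_j(0)=0$, and $A_z$ is $\HH$-linear for all $z$.

By \eqref{eq:bilinear}, $A_z(1)$ is parallel along the dense orbits of $\HH$ in $\TT$. Its length is therefore constant, and it equals $L$ because $\int|A_z|^2$ is independent of $z$. So $A_z(1)$ is an equivariant map $\TT\to\cC$, and its image is a minimal set.

The value $w_z$ of this map at the identity thus lies in $B$. For small $z$ it lies in $S_0$. Differentiating $\pi(w_z)$ in the imaginary direction shows that $d\pi(TS_0)$ is invariant under $I$. The same argument applies to $J$.

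\emph{Step 4: compactness.}
A small open piece of $S_0$ now projects to a quaternionic, hence totally geodesic, submanifold of $X$. The tautological vector field along it is tangent and parallel.

In a complete analytic manifold, such a piece extends to a complete totally geodesic immersed submanifold \cite{He}. Let $\tilde Y$ be the universal cover of this extension. It is hyperk\"ahler, and the parallel field extends to it by analyticity. This field is an isometric immersion $\iota:\tilde Y\to TX$. By analyticity again, $\iota(\tilde Y)\subset B$ and $\iota^{-1}(B\setminus S)$ has measure zero.

Let $\Pi$ be the group of isometries $\sigma$ of $\tilde Y$ with $\iota\circ\sigma=\iota$. It acts freely and discontinuously, since $\iota$ is an immersion. If $\iota(y_1)=\iota(y_2)\in S$, then $\iota$ identifies neighborhoods of $y_1$ and $y_2$ isometrically. This local isometry extends to an element of $\Pi$, since $\tilde Y$ is complete, analytic and simply connected.

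Hence $Y=\tilde Y/\Pi$ has volume at most that of $S$. A complete Ricci-flat manifold of finite volume is compact \cite{Ya}. So a finite cover of $Y$ is the product of a flat torus and a simply connected manifold \cite[Chapter 6]{Be}. The torus factor is spanned by the parallel vector fields. It is therefore quaternionic and of positive dimension.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hk}}

The first part follows from Propositions \ref{prop:bony} and \ref{prop:torus}.

For the second, note that the torus is holomorphically immersed. It has smaller dimension than $X$, since $X$ is simply connected. A very general deformation of a Hilbert scheme of a K3 surface has no proper subvariety of positive dimension \cite{V1}.

For very general deformations of O'Grady's manifolds we use \cite[\S1.3]{SV}. In complex dimension six, every holomorphic map from a torus is constant. In complex dimension ten, an immersed trianalytic torus would have $b_1\ge2^{11}$, which is impossible. \qed

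\section{An example: lines on a cubic fourfold}\label{sec:example}

We prove Theorem \ref{thm:fano}. The manifold $X$ is a deformation of the Hilbert square of a K3 surface \cite{BD}. Write $\C^6=V_1\oplus V_2$, and let $\phi$ be the automorphism of $X$ induced by multiplying $V_2$ by $\mu=e^{2\pi i/3}$.

This automorphism is symplectic, and its fixed locus is the abelian surface $T=E_1\times E_2$ of lines joining $E_1$ to $E_2$; see \cite{Fu}. It preserves the Pl\"ucker class, so it is an isometry preserving $I$, $J$ and $K$. Hence $T$ is totally geodesic and hyperk\"ahler, and therefore flat. Its K\"ahler class is $\mathcal O(1,1)$. So its K\"ahler form is $\omega_1+\omega_2$, where $\omega_l$ is the flat form of area $3$ on $E_l$.

\subsection{The normal bundle}

On the normal bundle $\nu$ we have $\phi=\exp(2\pi\Theta/3)$, where $\Theta$ is a parallel orthogonal complex structure commuting with $\HH$. The $\HH$-linear skew endomorphisms of $\nu$ that commute with $\phi$ are the multiples of $\Theta$. So the curvature of $\nu$ is $\beta\,\Theta$ for a closed $2$-form $\beta$, and its holonomy around a loop is $\exp(\theta\Theta)$ for some angle $\theta$. The form $\beta$ is invariant under $I$, $J$ and $K$. It is therefore anti-self-dual and harmonic, hence constant.

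At the line $A\oplus B$, with $A\subset V_1$ and $B\subset V_2$, one eigenspace of $\phi$ on $\nu$ consists of the maps $A\to V_2/B$ with image in the kernel of $dh$. This is the line bundle $A^*\otimes B\otimes TE_2$, which has degrees $(3,-3)$. Consequently
$$\beta=\pm2\pi(\omega_1-\omega_2),\qquad|\beta(v,\cdot)|=2\pi\quad\text{for every unit vector }v\in TT .$$
Translating a closed geodesic of length $L$ and unit direction $v$ by a vector $w$ changes $\theta$ by $\pm L\beta(v,w)$. So every angle occurs.

\subsection{The Jacobi operator}

For $\xi\in\nu$ put $y_p=R(pv,\xi)v$. The Bianchi identity gives $y_p=py_1-\beta(v,pv)\Theta\xi$, and \eqref{eq:trace} gives $\sum_ppy_p=0$. Solving for $y_1$, we find
$$R(\xi,v)v=\tfrac12\sum_{p=i,j,k}\beta(v,pv)\,p\,\Theta\xi=\pi\,u\,\Theta\xi,$$
where $u$ is a unit imaginary quaternion depending only on $v$.

The operator $u\Theta$ is a parallel symmetric involution. Its two eigenspaces are $\Theta$-invariant planes. In arclength parametrization, the second variation on $\nu$ therefore has eigenvalues
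$$\Big(\frac{\theta+2\pi m}{L}\Big)^2\pm\pi,\qquad m\in\Z,$$
each with multiplicity two. On $TT$ it is non-negative, and its kernel consists of the translations. This gives the index formula.

If $\theta=\pi$ and $L<\sqrt\pi$, all normal eigenvalues are positive. Near such a geodesic, its translates form a non-degenerate critical manifold of index zero. It is a local minimum by the Morse--Bott lemma. \qed

\appendix

\section{The gluing estimate}

We prove Lemma \ref{lem:glue}. The construction is of a standard kind \cite{Jo,AP}. We include the argument because part (a) requires the precise leading term.

Set $\tilde\omega=\omega_0+\epsilon^6\ddb G$ on $\{r\ge2\sqrt\epsilon\}$. Near each singular point, set $\tilde\omega=\ddb\,\epsilon^2\Psi(|z|^2/\epsilon^2)$ on $\{r\le\sqrt\epsilon\}$. In between, interpolate the two potentials with a cut-off function of $r/\sqrt\epsilon$.

The smooth part of $G$ is $O(r^2)$ by $\Z_3$-invariance. So for $r\sim\sqrt\epsilon$ the two potentials differ by
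$$O(\epsilon^6r^2+\epsilon^{12}r^{-10})=O(\epsilon^7).$$
Throughout, each derivative costs a factor $\sigma^{-1}$, where $\sigma=r+\epsilon$.

The form $\omega_0^3$ extends to a smooth Ricci-flat volume form on $X$. For a constant $c_0$, the ratio $q=\tilde\omega^3/\omega_0^3$ satisfies
$$q=\begin{cases}1,&r\le\sqrt\epsilon,\\1+O(\epsilon^6),&\sqrt\epsilon\le r\le2\sqrt\epsilon,\\1+c_0\epsilon^6+O(\epsilon^{12}r^{-12}),&r\ge2\sqrt\epsilon .\end{cases}$$
Its mean value is $\bar q=1+c_0\epsilon^6+O(\epsilon^9)$. Hence $f=\bar q/q-1$ satisfies $\int f\,\tilde\omega^3=0$ and $|\nabla^kf|\le C_k\epsilon^8\sigma^{-4-k}$.

Let $C^{k,\alpha}_\beta$ be the H\"older space at scale $\sigma$ in which functions of size $\sigma^{-\beta}$ have unit norm. The metrics $\tilde\omega$ have uniformly bounded Ricci curvature and diameter, and their volumes are bounded below. So their Green functions are bounded by $C\,d(x,y)^{-4}$ \cite{LY}, and balls of radius $s$ have volume at most $Cs^6$. Summing over dyadic annuli gives
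$$\int_Xd(x,y)^{-4}\sigma(y)^{-4}\,dy\le C\sigma(x)^{-2}.$$
With the Schauder estimates, this shows that $\Delta^{-1}:C^{k,\alpha}_4\to C^{k+2,\alpha}_2$ is uniformly bounded on functions of mean zero.

The equation $(\tilde\omega+\ddb u)^3=\bar q\,\omega_0^3$ reads $\Delta u+P(u)=f$. Here $P(u)$ has mean zero and consists of quadratic and cubic terms in $\ddb u$. On a ball of radius $C\epsilon^8$ in $C^{k+2,\alpha}_2$ we have $|\ddb u|=O(\epsilon^4)$. So $P$ has Lipschitz constant $O(\epsilon^4)$ there, as a map into $C^{k,\alpha}_4$.

The contraction principle now gives a Ricci-flat form $\omega_\epsilon=\tilde\omega+\ddb u$ with
$$|\nabla^k(\omega_\epsilon-\tilde\omega)|\le C_k\epsilon^8\sigma^{-4-k}.$$
The form $\tilde\omega$ satisfies (a), (b) and (c), and an error of this size preserves all three. \qed

\end{document}
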